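\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prope}[thm]{Property}
\newcommand{\bw}{\operatorname{bw}}

\begin{document}
\title{\bf Rank-Width and Three-Way Partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rank-width of a graph on $n$ vertices can be computed in time
$2^n n^{O(1)}$ by an algorithm of Oum, who has asked whether the base $2$
can be lowered. We give a deterministic reduction, running in time
$O(1.99991^n)$, from this problem to three-way partitioning with sets of at
most $0.495n$ elements. It follows that the answer is affirmative if
Strassen's asymptotic rank conjecture holds. The reduction applies to every
connectivity function that is at most $1$ on singletons, and so also to the
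branch-width of matroids. In that generality we prove a converse: whether
the branch-width attains its largest possible value $n/3$ can be decided
with a base below $2$ if and only if the same is true of balanced three-way
partitioning. Two further consequences need no hypothesis. The branch-width
of a matroid is determined by $O(1.99991^n)$ rank queries, and linear
rank-width can be computed with a base below $2$ whenever it is at most
$(\frac12-\gamma)n$, for any fixed $\gamma>0$.
\end{abstract}

\section{Introduction}\label{intro}

In \cite{OS06}, Oum and Seymour defined the rank-width of a graph as the
branch-width of its cut-rank function. The graphs of rank-width at most one
are the distance hereditary graphs (Oum \cite{Oum05}), and many hard
invariants become tractable when the rank-width is bounded, among them the
interlace polynomial (Courcelle \cite{Cou08}). A typical graph is far from
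this situation. Every graph on $n$ vertices has rank-width at most
$\lceil n/3\rceil$, and Lee, Lee and Oum \cite{LLO12} showed that almost
all graphs come within a constant of this bound.

For general graphs, Oum \cite{Oum09} gave an exact algorithm with running
time $2^n n^{O(1)}$, based on the fast subset convolution of Bj\"orklund,
Husfeldt, Kaski and Koivisto \cite{BHKK07}. It also computes the
branch-width of a matroid. In the survey \cite{Oum17} he asks whether
rank-width can be computed in time $O(c^n)$ for some $c<2$.

There are two obstacles. A decomposition may have three large branches
meeting at its center, and finding these is an instance of three-way
partitioning. Bj\"orklund and Kaski \cite{BK24} and Pratt \cite{Pra24}
discovered that this problem has fast algorithms under the asymptotic rank
conjecture. Bj\"orklund, Curticapean, Husfeldt, Kaski and Pratt
\cite{BCHKP25} extended their method and obtained a conditional algorithm
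with base below $2$ for the chromatic number. The method requires all three
parts to be bounded away from $n/2$ in size. The second obstacle is
therefore a decomposition with one or many edges that nearly bisect the
vertex set. There are $2^{n-o(n)}$ candidates for such a cut, and almost
all of them may have small rank.

We remove the second obstacle. After some preliminaries in Section
\ref{branched}, we show in Section \ref{closed} that the nearly balanced
cuts can either be crossed greedily or be taken from an exponentially
smaller family. This already gives an unconditional algorithm for linear
rank-width away from its maximum. In Section \ref{three} we reduce
rank-width to three-way partitioning and deduce an algorithm with base
below $2$ under the asymptotic rank conjecture.

Our answer to Oum's question is thus conditional, and we have not been able
to remove the hypothesis. In Section \ref{matroids} we show that a fast
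algorithm for three-way partitioning, at least in the balanced case, is
necessary for any method that, like ours and that of \cite{Oum09}, also
applies to matroids given by a rank oracle.

\section{Connectivity functions and branched sets}\label{branched}

Throughout, $V$ is a set of $n\geq 3$ elements. We write $X+v$ and $X-v$
for $X\cup\{v\}$ and $X\setminus\{v\}$. The notation $O^*$ suppresses
factors polynomial in $n$. All algorithms are deterministic.

\begin{defi}\rm
A {\em connectivity function} on $V$ is a map $f:2^V\to\mathbb Z$ such that
$f(\emptyset)=0$, $f(X)=f(V\setminus X)$, and
$$f(X)+f(Y)\geq f(X\cap Y)+f(X\cup Y)$$
for all $X,Y\subseteq V$. We call it a {\em unit} connectivity function if
$f(\{v\})\leq 1$ for every $v\in V$.
\end{defi}

There are two main examples. The {\em cut-rank} of a set $X$ of vertices of
a graph is the $\mathbb F_2$-rank of the submatrix of the adjacency matrix
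with rows $X$ and columns $V\setminus X$. The connectivity function of a
matroid with rank function $\operatorname{rk}$ is
$\lambda(X)=\operatorname{rk}(X)+\operatorname{rk}(V\setminus X)-\operatorname{rk}(V)$.
From now on $f$ is a unit connectivity function whose values can be
obtained in polynomial time, or from an oracle.

\begin{prope}\label{unit}
If $v\notin X$, then $f(X+v)-f(X)\in\{-1,0,1\}$. In particular
$f(X)\leq |X|$.
\end{prope}
\begin{proof}
Submodularity gives $f(X+v)\leq f(X)+f(\{v\})\leq f(X)+1$. The same
inequality for the complement of $X+v$ gives $f(X)\leq f(X+v)+1$.
\end{proof}

A {\em branch decomposition} is a tree whose leaves are the elements of $V$
and whose other vertices have degree three. Each edge {\em displays} the
two sets of leaves that it separates. The {\em width} of the decomposition
is the largest value of $f$ on a displayed set, and the {\em branch-width}
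$\bw(f)$ is the least width of a decomposition. The {\em linear width} of
$f$ is the least $k$ for which $V$ has an ordering with $f\leq k$ on every
initial segment. For the cut-rank function these are the {\em rank-width}
and the {\em linear rank-width} of the graph. For a matroid they are its
branch-width and path-width, to which some authors add $1$.

A partition of $V$ into three nearly equal parts shows, by Property
\ref{unit}, that $\bw(f)\leq\lceil n/3\rceil$. Both widths vanish exactly
when $f$ vanishes on all singletons. We therefore fix an integer $k\geq1$.

\begin{defi}\rm
Every set with at most one element is {\em branched}. A larger set $X$ is
{\em branched} if $f(X)\leq k$ and $X$ is the disjoint union of two
nonempty branched sets. A set $X$ is {\em good} if both $X$ and
$V\setminus X$ are branched.
\end{defi}

A nonempty branched set is the set of leaves of a rooted binary tree in
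which the leaves below each vertex form a set with $f\leq k$. Thus every
set displayed by a decomposition of width at most $k$ is good. Conversely,
a partition of $V$ into two or three nonempty branched sets gives a
decomposition of width at most $k$. Every set with at most $k$ elements is
branched, by Property \ref{unit}.

The {\em linear version} of the definition requires one of the two parts of
$X$ to be a singleton. In this version, $X$ is branched exactly when it has
an ordering with $f\leq k$ on every initial segment. Hence the initial
segments of an ordering of width at most $k$ are good. Conversely, a good
set $X$ gives such an ordering, by listing $X$ and then listing
$V\setminus X$ in reverse.

The next proposition is the computation of \cite{Oum09}, confined to a
family of sets by the trimming method of Bj\"orklund, Husfeldt, Kaski and
Koivisto \cite{BHKK10}.

\begin{prop}\label{table}
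Let $\mathcal D\subseteq 2^V$ be a given family that contains every subset
of each of its members. In either version, the branched members of
$\mathcal D$ can be determined in time $O^*(|\mathcal D|)$.
\end{prop}
\begin{proof}
In the linear version we treat the sets $X$ in order of size and inspect
the sets $X-v$. For the general version, let
$$\hat g(X)=\sum_{Y\subseteq X}g(Y)\qquad (X\in\mathcal D).$$
We obtain $\hat g$ from $g$ by taking each $v\in V$ in turn and adding the
current value at $X-v$ to that at $X$, for all $X\in\mathcal D$ containing
$v$. Subtracting instead of adding gives the inverse transform. Both use
only members of $\mathcal D$.

Let $b_i$ be the indicator function of the branched $i$-element members of
$\mathcal D$. Suppose that $j\geq2$ and that $b_1,\dots,b_{j-1}$ are known.
By inclusion and exclusion,
$$c_j(X)=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}
\sum_{i=1}^{j-1}\hat b_i(Y)\,\hat b_{j-i}(Y)$$
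counts the pairs of nonempty branched sets whose union is $X$ and whose
sizes add up to $j$. When $|X|=j$ such sets are disjoint, so $b_j(X)=1$ if
and only if $c_j(X)>0$ and $f(X)\leq k$. This determines $b_j$ with
$O^*(|\mathcal D|)$ operations on integers of $O(n)$ bits.
\end{proof}

\section{Closed sets and nearly balanced cuts}\label{closed}

An element can be moved across a cut without harm if the move does not
raise the value of $f$. Rules of this kind are familiar for linear layouts.
They are the commitments of Tamaki \cite{Tam11}, and they are used in the
pathwidth algorithms of Suchan and Villanger \cite{SV09} and of Kitsunai,
Kobayashi, Komuro, Tamaki and Tano \cite{KKKTT16}. We use such a rule for
branch decompositions, and then count the cuts at which it cannot be
applied.

\begin{defi}\rm
A set $X$ {\em absorbs} an element $v\notin X$ if $f(X+v)\leq f(X)$. A set
that absorbs no element is {\em closed}.
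\end{defi}

\begin{prope}\label{mono}
If $X$ absorbs $v$, and $X\subseteq Y\subseteq V-v$, then $Y$ absorbs $v$.
\end{prope}
\begin{proof}
Submodularity gives $f(Y+v)-f(Y)\leq f(X+v)-f(X)$.
\end{proof}

\begin{prop}\label{move}
In either version, if $X$ is good and absorbs $v$, then $X+v$ is good.
\end{prop}
\begin{proof}
Since $f(X+v)\leq f(X)\leq k$, the set $X+v$ is branched. We show by
induction on $|Y|$ that $Y-v$ is branched whenever $Y$ is a branched subset
of $V\setminus X$ containing $v$. The case $Y=V\setminus X$ then completes
the proof.

The claim is clear if $|Y|\leq2$. Otherwise, let $Y_1$ and $Y_2$ be the two
branched parts of $Y$, with $v\in Y_1$. If $Y_1=\{v\}$, then $Y-v=Y_2$ is
branched. If not, then $Y_1-v$ is nonempty and is branched by induction,
and in the linear version $Y_2$ must be a singleton. It remains to check
the value of $f$. The set $V\setminus Y$ contains $X$, so it absorbs $v$ by
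Property \ref{mono}. By symmetry this says that $f(Y-v)\leq f(Y)\leq k$.
\end{proof}

A closed set on which $f$ is much smaller than the cardinality has a short
description. The encoding, which omits the choices that are forced, is in
the manner of Paturi, Pudl\'ak and Zane \cite{PPZ99}.

\begin{prop}\label{count}
Let $0\leq d\leq n$ be an integer. There are at most $2^{n-d}$ closed sets
$X$ with $|X|-f(X)\geq 2d$, and they can be listed in time $O^*(2^{n-d})$.
\end{prop}
\begin{proof}
Write $V=\{v_1,\dots,v_n\}$. Given a binary word of length $n-d$, build a
set as follows, starting from the empty set. At step $i$, if the current
set absorbs $v_i$, then add $v_i$ and call the step {\em forced}. Otherwise
read the next letter of the word, and add $v_i$ exactly when that letter is
$1$. The word is discarded if its letters run out.

Let $X$ be closed, with $|X|-f(X)\geq2d$, and put
$X_i=X\cap\{v_1,\dots,v_i\}$. If $X_{i-1}$ absorbs $v_i$, then $v_i\in X$,
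since otherwise $X$ would absorb $v_i$ by Property \ref{mono}. Hence a
suitable sequence of letters makes the procedure pass through
$X_1,\dots,X_n=X$. Suppose that $a$ of its steps are forced. By Property
\ref{unit}, each of these lowers $f$ by at most $1$, and each of the other
$|X|-a$ additions raises $f$ by $1$. Thus $f(X)\geq|X|-2a$, so $a\geq d$,
and at most $n-d$ letters are read.

We obtain the list by running through all the words and keeping the
resulting sets that have the required properties.
\end{proof}

We can now treat the nearly balanced cuts. Given $0<\delta<\frac12$, put
$\ell=\lfloor(\frac12-\delta)n\rfloor$, and call a set $X$ {\em central} if
$\ell\leq|X|\leq n-\ell$.

\begin{thm}\label{middle}
For every $0<\gamma<\frac12$ there are $\delta>0$ and $c<2$ with the
following property. In either version, if $1\leq k\leq(\frac12-\gamma)n$,
then in time $O(c^n)$ one can list the branched sets with at most $\ell$
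elements and decide whether there is a good central set. For
$\gamma=\frac16$ one may take $\delta=\frac1{200}$ and $c=1.99991$.
\end{thm}
\begin{proof}
We will take $\delta<\gamma$, and we may assume that $n$ is large enough
that $\ell\geq k$. Let $\mathcal C$ be the family of closed central sets
$X$ with $f(X)\leq k$. It can be listed by Proposition \ref{count}, with
$d=\lfloor(\ell-k)/2\rfloor$. Let $\mathcal D$ consist of all sets with at
most $\ell$ elements, together with all subsets of $X$ and of
$V\setminus X$ for $X\in\mathcal C$. We find the branched members of
$\mathcal D$ by Proposition \ref{table}, and then perform two tests.

\begin{enumerate}
\item Determine whether some member of $\mathcal C$ is good.
\item Starting from each branched set with exactly $\ell$ elements,
repeatedly add the first element absorbed by the current set, until the set
is closed or has $n-\ell$ elements. If it reaches $n-\ell$ elements,
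determine whether its complement is branched.
\end{enumerate}

Only members of $\mathcal D$ have to be looked up. Each set constructed in
the second test is branched, since $f$ never increases along the way. Hence
the success of either test exhibits a good central set.

Conversely, suppose that there is a good central set and that the first
test fails. Then no good central set is closed. By Proposition \ref{move},
we can enlarge a good central set one element at a time to a good set with
$n-\ell$ elements. Its complement $Z$ is good and has $\ell$ elements, so
$Z$ is one of the starting sets of the second test. By Proposition
\ref{move} again, every set that the test constructs from $Z$ is good and
central, and is therefore not closed. The test thus reaches a good set with
$n-\ell$ elements, and succeeds.

The running time is $O^*(2^{n-d}+N)$, where $N$ is the number of sets
generated for $\mathcal D$. By Hoeffding's inequality, the number of sets
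with at most $\ell$ elements is at most
\begin{equation}\label{small}
\bigl(2e^{-2\delta^2}\bigr)^n.
\end{equation}
Each remaining member of $\mathcal D$ arises by deleting at most $n-2\ell$
elements from a member of $\mathcal C$ or from its complement. For
$0<x\leq1$, the number of ways of doing this to one central set is at most
$$\sum_{i=0}^{n-2\ell}\binom{n-\ell}{i}\leq x^{-(n-2\ell)}(1+x)^{n-\ell}.$$
Since $d\geq\frac12(\gamma-\delta)n-1$, the total for fixed $x$ is
$O(2^{\theta n})$, where
\begin{equation}\label{large}
\theta=1-\frac{\gamma-\delta}{2}+2\delta\log_2\frac1x
+\Bigl(\frac12+\delta\Bigr)\log_2(1+x).
\end{equation}
This also bounds $2^{n-d}$. With $x=\delta$, the value of $\theta$ tends to
$1-\gamma/2$ as $\delta\to0$, which proves the general statement.

For $\gamma=\frac16$ and $\delta=\frac1{200}$, take $x=\frac1{50}$. Then
(\ref{large}) gives $\theta<0.9192+0.0565+0.0145<0.991$, so
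$2^\theta<1.99$. The base in (\ref{small}) is $2e^{-1/20000}<1.99991$.
\end{proof}

\begin{cor}\label{linear}
For every $0<\gamma<\frac12$ there is $c<2$ such that, in time $O(c^n)$,
one can either compute the linear width of $f$ or conclude that it exceeds
$(\frac12-\gamma)n$. In particular, this holds for the linear rank-width of
graphs and for the path-width of matroids.
\end{cor}
\begin{proof}
Every ordering has a central initial segment. Thus the linear width is at
most $k$ if and only if there is a good central set in the linear version.
Apply Theorem \ref{middle} for each $1\leq k\leq(\frac12-\gamma)n$.
\end{proof}

\section{Relation to three-way partitioning and the computation of
rank-width}\label{three}

For branch-width the restriction on $k$ in Theorem \ref{middle} costs
nothing, since only the values $k<n/3$ need to be tested. What remains is
to find decompositions that display no central set.

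\begin{defi}\rm
An instance of {\em three-way partitioning} consists of three explicitly
listed families $\mathcal F_1,\mathcal F_2,\mathcal F_3$ of subsets of an
$n$-element set $V$. The question is whether $V$ is the disjoint union of
sets $F_1,F_2,F_3$ with $F_i\in\mathcal F_i$. The instance is
{\em $\nu$-bounded} if every listed set has at most $\nu n$ elements, and
{\em balanced} if every listed set has exactly $n/3$ elements.
\end{defi}

We are now in a position to prove the main theorem.

\begin{thm}\label{main}
Let $f$ be a unit connectivity function on $n$ elements, and let
$1\leq k<n/3$. In time $O(1.99991^n)$ one can either establish that
$\bw(f)\leq k$, or construct a family $\mathcal F$ of sets $X$ with
$k<|X|\leq0.495n$ such that $\bw(f)\leq k$ if and only if $V$ is the
disjoint union of three members of $\mathcal F$.
\end{thm}
\begin{proof}
Apply Theorem \ref{middle} with $\gamma=\frac16$ and
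$\ell=\lfloor0.495n\rfloor$. If there is a good central set, then
$\bw(f)\leq k$ and we stop.

Next we look for disjoint branched sets $A$ and $B$, each with at most
$\ell$ elements, such that $|A|+|B|\geq n-k$. For $i\leq\ell$, let $u_i(S)$
be the number of branched $i$-element sets containing $S$. This vanishes
when $|S|>\ell$. It is computed like the transform in Proposition
\ref{table}, except that the value at $S+v$ is added to that at $S$. The
number of ordered pairs of disjoint branched sets of sizes $i$ and $j$ is
$$\sum_{|S|\leq\ell}(-1)^{|S|}u_i(S)u_j(S),$$
since a pair $(A,B)$ contributes $\sum_{S\subseteq A\cap B}(-1)^{|S|}$. By
(\ref{small}), all these numbers can be found within the stated time. If a
suitable pair exists, then $C=V\setminus(A\cup B)$ has at most $k$ elements
and is branched. Each of $A$, $B$, $C$ has fewer than $n/2$ elements, so
all three are nonempty. Hence $\bw(f)\leq k$, and again we stop.

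Otherwise, let $\mathcal F$ be the family of branched sets $X$ with
$k<|X|\leq\ell$. A partition of $V$ into three members of $\mathcal F$
shows that $\bw(f)\leq k$.

For the converse, take a decomposition of width at most $k$. Direct each
edge towards the side with more leaves, breaking ties arbitrarily. The tree
has a sink, which is not a leaf because $n\geq3$. The three branches at the
sink partition $V$ into good sets with at most $n/2$ elements each. None of
them is central, so each has at most $\ell$ elements. None has $k$ or fewer
elements, since the other two would then be a pair $A,B$ as above. All
three therefore belong to $\mathcal F$.
\end{proof}

\begin{cor}\label{transfer}
If $0.495$-bounded three-way partitioning can be solved in time $O(b^n)$,
then the branch-width of a unit connectivity function can be computed in
time $O^*(\max\{b,1.99991\}^n)$.
\end{cor}
\begin{proof}
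Apply Theorem \ref{main} for each $1\leq k<n/3$, and recall that
$\bw(f)\leq\lceil n/3\rceil$.
\end{proof}

The asymptotic rank of a tensor $T$ is the limit of
$R(T^{\otimes m})^{1/m}$, where $R$ denotes tensor rank. Strassen's
{\em asymptotic rank conjecture} \cite{Str94} asserts that every concise
and tight tensor of format $d\times d\times d$ has asymptotic rank $d$. We
use it only through the following result.

\begin{thm}\label{arc}
{\rm (Bj\"orklund, Curticapean, Husfeldt, Kaski and Pratt \cite{BCHKP25}.)}
Suppose that the asymptotic rank conjecture holds in characteristic zero.
Then for every $\frac13\leq\nu<\frac12$ there is $b<2$ such that
$\nu$-bounded three-way partitioning can be solved deterministically in
time $O(b^n)$.
\end{thm}

Together with Corollary \ref{transfer}, this gives our answer to Oum's
question.

\begin{cor}\label{answer}
If the asymptotic rank conjecture holds in characteristic zero, then there
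is $c<2$ such that the rank-width of every graph on $n$ vertices, and the
branch-width of every matroid on $n$ elements given by a rank oracle, can
be computed deterministically in time $O(c^n)$.
\end{cor}

Once the family $\mathcal F$ has been constructed, no more values of $f$
are needed. Since the base obtained in Theorem \ref{middle} is strictly
below $1.99991$, we also have the following, without any hypothesis.

\begin{cor}\label{queries}
The branch-width of a matroid on $n$ elements can be determined with
$O(1.99991^n)$ rank queries.
\end{cor}

\section{Matroids and the necessity of three-way
partitioning}\label{matroids}

We now show that three-way partitioning is inherent in the problem for
matroids. We use the standard construction of sparse paving matroids (see
Knuth \cite{Knu74}). Let $2\leq s<|E|$, and let $\mathcal H$ be a family of
$s$-element subsets of $E$, any two of which share at most $s-2$ elements.
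Then there is a matroid $M(\mathcal H)$ on $E$ in which the members of
$\mathcal H$ have rank $s-1$, and every other set $X$ has rank
$\min\{|X|,s\}$.

\begin{prop}\label{paving}
Let $|E|=3s$. The branch-width of $M(\mathcal H)$ is less than $s$ if and
only if $E$ is the disjoint union of three members of $\mathcal H$.
\end{prop}
\begin{proof}
If $|X|\leq3s/2$, then $E\setminus X$ has more than $s$ elements and so has
rank $s$. Thus $\lambda(X)=\operatorname{rk}(X)$. With $k=s-1$, it follows
that each member of $\mathcal H$ is branched, and this proves one
direction.

Conversely, as in the proof of Theorem \ref{main}, a decomposition of width
less than $s$ gives a partition of $E$ into three sets of size at most
$3s/2$ with $\lambda<s$. Each of these has rank less than $s$, so it either
has fewer than $s$ elements or belongs to $\mathcal H$. The sizes add up to
$3s$, and hence all three belong to $\mathcal H$.
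\end{proof}

\begin{thm}\label{equiv}
The following are equivalent, where $n$ ranges over the multiples of $3$.
\begin{itemize}
\item[i.] For some $c<2$, balanced three-way partitioning can be solved in
time $O(c^n)$.
\item[ii.] For some $c<2$, one can decide in time $O(c^n)$ whether a unit
connectivity function, given by an oracle, has branch-width $n/3$.
\item[iii.] For some $c<2$, one can decide in time $O(c^n)$ whether a
matroid, given by a rank oracle, has branch-width $n/3$.
\end{itemize}
\end{thm}
\begin{proof}
Assume i, let $n\geq6$, and apply Theorem \ref{main} with $k=n/3-1$. Every
member of $\mathcal F$ has at least $n/3$ elements, so only those with
exactly $n/3$ elements can occur in a partition into three members. The
instance may therefore be taken to be balanced, and ii follows. Statement
iii is a special case of ii.

Assume iii, and let $\mathcal F_1,\mathcal F_2,\mathcal F_3$ be a balanced
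instance on $\{1,\dots,n\}$, with $n=3r$. Adjoin three disjoint pairs of
new elements $T_1,T_2,T_3$ to obtain a set $E$ of size $3s$, where $s=r+2$.
Following Graham and Sloane \cite{GS80}, we separate sets by the sums of
their elements. For $a=(a_1,a_2,a_3)\in(\mathbb Z/n\mathbb Z)^3$, let
$$\mathcal H_a=\bigcup_{i=1}^3\Bigl\{F\cup T_i:\ F\in\mathcal F_i,\
\sum_{x\in F}x\equiv a_i \pmod n\Bigr\}.$$
Two members with different indices $i$ share at most $r=s-2$ elements. So
do two distinct members with the same index, because exchanging a single
element of $F$ changes its sum modulo $n$. Thus $M(\mathcal H_a)$ is
defined.

Three disjoint members of $\mathcal H_a$ must have three different indices.
Hence the given instance has a solution if and only if, for some $a$, the
set $E$ is the disjoint union of three members of $\mathcal H_a$. By
Proposition \ref{paving}, this is decided by $n^3$ calls to the algorithm
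of iii, each on $n+6$ elements. The rank queries are answered in polynomial
time once the input has been sorted, and the sorting takes time
$O^*\bigl(\binom{n}{n/3}\bigr)=O(1.89^n)$. This proves i.
\end{proof}

Pratt \cite{Pra24} showed that statement i contradicts the set cover
conjecture of Cygan et al.\ \cite{CDL16}. An unconditional proof of the
matroid case of Corollary \ref{answer} would therefore refute that
conjecture.

The same matroids set limits to the two unconditional corollaries.

\begin{prop}\label{lower}
Let $s\geq2$. In the worst case, determining the branch-width of a matroid
on $3s$ elements takes at least $\frac13\binom{3s}{s}$ rank queries, and
determining the path-width of a matroid on $2s$ elements takes at least
$\binom{2s}{s}$.
\end{prop}
\begin{proof}
In each case, run the algorithm on the uniform matroid $M(\emptyset)$ of
rank $s$, for which the width in question is $s$.

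If $|E|=3s$ and fewer than $\frac13\binom{3s}{s}$ sets are queried, then a
uniformly random partition of $E$ into three $s$-element sets has on
average fewer than one queried part. So some such partition $\mathcal H$
has none. The matroid $M(\mathcal H)$ gives the same answers, but has
smaller branch-width by Proposition \ref{paving}.

If $|E|=2s$ and some $s$-element set $H$ is not queried, then $M(\{H\})$
gives the same answers. In this matroid $\lambda(H)=s-1$, so any ordering
that begins with $H$ has width less than $s$.
\end{proof}

Thus the path-width of a matroid requires $2^{n-o(n)}$ queries, and
Corollary \ref{linear} cannot be extended to $\gamma=0$ for functions given
by an oracle. For branch-width, by contrast, the best base for the number
of queries lies between $(27/4)^{1/3}=1.8898\ldots$ and $1.99991$.

These lower bounds do not apply to the cut-rank function of a graph, which
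is specified by only $\binom n2$ bits. To answer Oum's question
unconditionally, it would suffice to solve three-way partitioning for the
particular families $\mathcal F$ that Theorem \ref{main} produces from
graphs.

\end{document}
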